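\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{Id}}

\title{\bf Morita equivalence and gauge equivalence\\ of Poisson structures in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that integrable Poisson structures on closed manifolds of the same dimension $n\le 3$ are Morita equivalent if and only if they are gauge equivalent up to diffeomorphism. In fact, every Morita equivalence bimodule between them has a global bisection. Nothing is assumed about the zeros or the leaves of the structures. Both statements fail in each dimension $n\geq 4$, and for open manifolds of dimensions $2$ and $3$. The main step is a rigidity theorem for leafwise homotopy equivalences of foliated $3$-manifolds.
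\end{abstract}

\section{Introduction}

Morita equivalence of Poisson manifolds was defined by Xu \cite{Xu} in terms of symplectic dual pairs. A more elementary relation comes from the gauge transformations of \v{S}evera and Weinstein \cite{SW}: a closed $2$-form $B$ turns $\pi$ into the structure $\tau_B(\pi)$ which has the same leaves, with $B$ added to their symplectic forms. We call $(M_1,\pi_1)$ and $(M_2,\pi_2)$ \textbf{gauge equivalent up to diffeomorphism} if $\phi^*\pi_2=\tau_B(\pi_1)$ for a diffeomorphism $\phi:M_1\to M_2$ and a closed $2$-form $B$.

Bursztyn and Radko \cite[Thm.~5.1]{BR} showed that, for integrable structures, this relation implies Morita equivalence. They disproved the converse by an example on a cotangent bundle of large dimension. They proved it for topologically stable structures on $S^2$, that is, those vanishing linearly along disjoint curves.

The Morita classification of topologically stable structures was extended to all closed oriented surfaces by Bursztyn and Weinstein \cite{BW}, and their Picard groups were computed by Radko and Shlyakhtenko \cite{RS}. Villatoro \cite{Vi} solved both problems for stable $b$-symplectic manifolds. All of these results depend on the linear vanishing. For general Poisson manifolds, Bursztyn and Fernandes \cite{BF} showed that the self-equivalences coming from gauge transformations and diffeomorphisms are those with a bisection, and pointed out that the existence of a bisection is a difficult topological problem.

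Here we remove all hypotheses on the zero set, and find the exact range of dimensions in which the converse holds.

\begin{main}
Let $(M_1,\pi_1)$ and $(M_2,\pi_2)$ be closed connected integrable Poisson manifolds of the same dimension $n\le3$. Then every Morita equivalence bimodule between them has a bisection, and they are Morita equivalent if and only if they are gauge equivalent up to diffeomorphism. Both conclusions fail for pairs of structures on suitable closed manifolds of each dimension $n\ge4$, and on suitable open manifolds of dimensions $2$ and $3$.
\end{main}

The plan of the paper is the following.

Section \ref{sec:bim} collects what we need about bimodules and about sections of submersions.

In Section \ref{sec:fol} we show that a leafwise homotopy equivalence of foliated $3$-manifolds which is a diffeomorphism near infinity can be deformed along the leaves to a diffeomorphism. Questions of this type are known as foliated Borel conjectures, see \cite{AC}. Our cutting and pasting follows the classical pattern of \cite{Wa,Ha}. The additional difficulty is recurrence: a modification made in one plaque may interfere with infinitely many others.

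Section \ref{sec:morita} contains the proof of the theorem. The idea of starting from a bisection near the zero set and extending it by surface topology is taken from \cite{RS}.

In Section \ref{sec:appl} we give applications to surfaces and to Picard groups.

\section{Morita equivalence bimodules}\label{sec:bim}

\subsection{Leaves and bisections}

Let $\Sigma(M)$ be the source-simply-connected symplectic groupoid of an integrable Poisson manifold $M$. A \textbf{Morita equivalence bimodule} is a complete full dual pair
\[
(M_1,\pi_1)\stackrel{J_1}{\longleftarrow}(S,\Omega)\stackrel{J_2}{\longrightarrow}(M_2,-\pi_2)
\]
with connected and simply connected fibers. It carries commuting symplectic actions of $\Sigma(M_1)$ and $\Sigma(M_2)$, which are principal with respect to $J_2$ and $J_1$, respectively. We allow $S$ and the groupoids to be non-Hausdorff, in which case these actions are part of the definition. Other manifolds are Hausdorff unless we say otherwise. The following properties are standard \cite{Xu,BW,BF}.

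\begin{itemize}
\item[(M1)] The condition $J_1^{-1}(L_1)=J_2^{-1}(L_2)$ defines a bijection between symplectic leaves. Corresponding leaves have the same codimension and isomorphic isotropy groups, and one is closed if and only if the other is. The submanifold $S_L=J_i^{-1}(L_i)$ has tangent bundle $\ker TJ_1+\ker TJ_2$, and
\begin{equation}\label{eq:forms}
\Omega|_{S_L}=J_1^*\omega_{L_1}-J_2^*\omega_{L_2}.
\end{equation}
\item[(M2)] The maps $J_i:S_L\to L_i$ are locally trivial, and so induce isomorphisms of fundamental groups. Each $J_1$-fiber in $S_L$ is a principal bundle over $L_2$ whose group is the isotropy group of $\Sigma(M_2)$.
\end{itemize}

A \textbf{bisection} of $S$ is a section $\sigma$ of $J_1$ for which $J_2\circ\sigma$ is a diffeomorphism.

\begin{lemma}\label{lem:bis}
If $\sigma$ is a bisection and $\phi=J_2\circ\sigma$, then $\phi^*\pi_2=\tau_{-\sigma^*\Omega}(\pi_1)$.
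\end{lemma}

\begin{proof}
By (M1), $\phi$ maps each leaf $L_1$ onto the corresponding leaf $L_2$. Pulling back (\ref{eq:forms}) by $\sigma$ gives $\phi^*\omega_{L_2}=\omega_{L_1}-\sigma^*\Omega|_{L_1}$.
\end{proof}

\subsection{Sections of submersions}

\begin{lemma}\label{lem:sec}
Let $p:E\to X$ be a submersion onto an $n$-manifold, where $E$ need not be Hausdorff. If the fibers are $(n-1)$-connected, then any section defined near a closed set agrees near that set with a global section. If the fibers are contractible, then two sections which agree near a closed set are homotopic through sections, relative to a neighborhood of that set.
\end{lemma}

\begin{proof}
A submersion is a Serre microfibration: homotopies of finite CW pairs can be lifted for a short time, extending given lifts. (One works over a fine subdivision, in submersion charts, and no separation axiom is needed.) A Serre microfibration with $(n-1)$-connected fibers has the homotopy lifting property for complexes of dimension at most $n-1$. This version of a lemma of Weiss \cite{We} is established in the proof of \cite[Prop.~2.6]{GRW}.

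Let $F:D^k\to X$, $k\le n$, be given with a lift over $\partial D^k$. Lift the radial contraction of $\partial D^k$, and then contract the resulting sphere in the fiber over $F(0)$. This yields a lift of $F\circ c_0$, where $c_0:D^k\to D^k$ is a radial map which fixes the boundary and collapses a concentric ball to the center. For $s>0$ the map $c_s=(1-s)c_0+s\,\id$ is a homeomorphism. Lifting $F\circ c_s$ for a short time relative to the boundary, and composing with $c_s^{-1}$, we obtain a lift of $F$ extending the given one.

Sections can therefore be extended simplex by simplex over a triangulation of $X$, and then smoothed chart by chart. The second claim follows from the first, applied to $E\times\R\to X\times\R$.
\end{proof}

\section{Leafwise equivalences of foliated $3$-manifolds}\label{sec:fol}

\subsection{Admissible maps}

Let $U_1,U_2$ be $3$-manifolds without boundary, with foliations $\F_1,\F_2$ by oriented surfaces. Neither compactness nor coorientability is assumed.

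\begin{definition}
A smooth map $\phi:U_1\to U_2$ is \textbf{admissible} if
\begin{itemize}
\item[(i)] it is proper and transverse to $\F_2$, and $\phi^*\F_2=\F_1$;
\item[(ii)] it induces a bijection on leaves, and each restriction $L_1\to L_2$ has degree $\pm1$ and induces an isomorphism of fundamental groups;
\item[(iii)] it is a diffeomorphism over the complement of a compact subset of $U_2$.
\end{itemize}
\end{definition}

By (i), the preimage of a compact part of a plaque is compact in the leaf topology. So the maps $L_1\to L_2$ are proper and their degrees make sense. These degrees are locally constant on $U_1$.

A point $y\in U_2$ is \textbf{good} if $\phi^{-1}(y)$ is a single regular point. This depends only on the restriction of $\phi$ to the corresponding leaf. The set $G=G(\phi)$ of good points is open and has compact complement, and $\phi$ is a diffeomorphism over it.

A \textbf{leafwise homotopy} is a smooth homotopy $\phi_s$, stationary outside a compact set, whose tracks $s\mapsto\phi_s(x)$ lie in leaves. It preserves admissibility. It is \textbf{relative to} a closed set $A\subset G$ if it is stationary near $\phi^{-1}(A)$ and $\phi_s^{-1}(A)=\phi^{-1}(A)$ for all $s$. To \textbf{cut off} a homotopy by a function $\rho:U_1\to[0,1]$ is to replace it by $\phi_{\rho(x)s}(x)$.

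Our goal in this section is the following result.

\begin{theorem}\label{thm:fol}
Every admissible map is leafwise homotopic to a diffeomorphism.
\end{theorem}

We use these classical facts about oriented surfaces.
\begin{itemize}
\item[(S1)] A null-homotopic simple closed curve bounds a disc. An essential one is not a proper power in the fundamental group, and two disjoint homotopic essential ones bound an annulus \cite{Ep}.
\item[(S2)] The group of diffeomorphisms of a disc which are the identity near the boundary is contractible \cite{Sm}.
\item[(S3)] For a closed surface, the inclusion of the diffeomorphisms in the homotopy equivalences is bijective on $\pi_0$ and onto on fundamental groups. (For components this is due to Hopf and to Dehn, Nielsen and Baer \cite{FM}. The fundamental group of the space of homotopy equivalences is generated by rotations for the sphere and by translations for the torus, and is trivial otherwise.)
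\end{itemize}

\begin{lemma}\label{lem:disc}
Let $\phi$ be admissible, $D$ an open disc in a leaf $L_2$, and $c\subset L_1$ a simple closed curve with $\phi(c)\subset D$. Then $c$ bounds a disc in $L_1$ which contains no preimage of a good point outside $D$.
\end{lemma}

\begin{proof}
By (ii) and (S1), $c$ bounds a disc $\Delta$. Together with a null-homotopy of $\phi|_c$ in $D$, the map $\phi|_\Delta$ defines a map $S^2\to L_2$. If $\Delta$ contains the preimage of a good point outside $D$, this map has degree $\pm1$. That is impossible unless $L_2$ is a sphere.

If $L_2$ is a sphere, so is $L_1$, and there are two choices of $\Delta$. We may assume that there is a good point in $L_2\setminus D$, and we choose the disc which misses its preimage. Then the degree is zero.
\end{proof}

\subsection{Enlarging the set of good points}

Throughout this subsection, $\phi$ is admissible and $A\subset G$ is a closed set which meets every leaf and has relatively compact complement.

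We work in a foliated chart of $U_2$ with coordinates $(u,v,t)$ and plaques $t=\mathrm{const}$. Let $T$ be a compact interval or a point, with $\partial T=\emptyset$ in the second case. We consider sets $W=\kappa\times T$ of three types:
\begin{itemize}
\item[(a)] $\kappa=[0,1]\times\{0\}$ and $A\cap W=(\{(0,0)\}\times T)\cup(\kappa\times\partial T)$;
\item[(b)] $\kappa=[0,1]\times\{0\}$ and $A\cap W=(\partial\kappa\times T)\cup(\kappa\times\partial T)$;
\item[(c)] $\kappa=[0,1]^2$ and $A\cap W=(\partial\kappa\times T)\cup(\kappa\times\partial T)$.
\end{itemize}
We show in each case that $\phi$ is leafwise homotopic, relative to $A$, to a map for which $W$ consists of good points.

The set $W\setminus G$ is compact and misses $A$. We can therefore choose a compact set $C=\kappa'\times T'$ with
\[
C\cap A=\emptyset,\qquad W\setminus\inte C\subset G,
\]
of the following form. If $T$ is a point, $T'$ is a short interval centered at it; otherwise $T'$ is $T$ slightly shortened at both ends. In case (a), $\kappa'=[\delta,1+\varepsilon]\times[-\varepsilon,\varepsilon]$. In case (b), $\kappa'=[\delta,1-\delta]\times[-\varepsilon,\varepsilon]$, and the faces $u=\delta$ and $u=1-\delta$ of $C$ lie in $G$. In case (c), $\kappa'$ is a smooth convex disc in $\inte\kappa$, and $\partial\kappa'\times T'\subset G$.

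\begin{lemma}\label{lem:ac}
The required homotopy exists in cases (a) and (c).
\end{lemma}

\begin{proof}
In case (a), take a function $\rho\ge0$ supported in $\inte C$ and positive on a rectangle $[\delta',1]\times\{0\}\times T''$ containing $W\setminus G$. The flow $h_s$ of $-\rho\,\partial_u$ carries $W$ into $G$ for large $s$. Then $h_s^{-1}\circ\phi$ is the required homotopy.

In case (c), the surfaces $F_t=\phi^{-1}(\kappa'\times\{t\})$ form a bundle over $T'$, with compact fibers having one boundary circle. There are no closed components, since $A$ meets every leaf. All loops in $F_t$ are null-homotopic in its leaf by (ii), so $F_t$ is planar, hence a disc. By (S2) there is a smooth family of diffeomorphisms $\chi_t:F_t\to\kappa'\times\{t\}$ which agree with $\phi$ near $\partial F_t$. If $T$ is an interval, we may also require $\chi_t=\phi$ for $t$ near $\partial T'$. Now take the linear homotopy from $\phi$ to $\chi_t$. If $T$ is a point, cut it off near $\partial T'$.
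\end{proof}

Case (b) is where recurrence has to be dealt with.

\begin{proposition}\label{prop:wall}
The required homotopy exists in case (b).
\end{proposition}

\begin{proof}
Put $A_1=\phi^{-1}(A)$, $X_1=U_1\setminus A_1$ and $X_2=U_2\setminus A$. The leaves of the foliations induced on $X_1$ and $X_2$ are noncompact, because $A$ meets every leaf. So a simple closed curve bounds at most one disc in a leaf of $X_1$. We call this disc its \emph{cap}.

\medskip\noindent\emph{Step 1: a family of disjoint discs.}
For $t\in\inte T'$ let $D_t=\inte\kappa'\times\{t\}$. By Lemma \ref{lem:disc}, every simple closed curve in $\phi^{-1}(D_t)$ has a cap, and
\begin{equation}\label{eq:cap}
\text{this cap contains no preimage of a good point outside $D_t$.}
\end{equation}
Each component of $\phi^{-1}(D_t)$ maps properly to $D_t$, and $D_t$ contains good points. Hence exactly one component $O_t$ has nonzero degree, and it contains the preimages of all good points of $D_t$. Let $\widehat O_t$ be the union of $O_t$ and the caps of all simple closed curves in $O_t$.

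A compact connected subsurface of $O_t$ lies in the cap of one of its boundary circles, for otherwise it would form, with these caps, a compact leaf of $X_1$. It follows that each compact subset of $\widehat O_t$ lies in a cap of a curve in $O_t$. Thus $\widehat O_t$ is an open disc.

\emph{The discs $\widehat O_t$ are pairwise disjoint.} Let $t\ne t'$, and let $\Delta$ be the cap of a curve in $O_t$. The set $O_{t'}$ is connected and misses $\partial\Delta$, and by (\ref{eq:cap}) it is not contained in $\Delta$. So it misses $\Delta$, and the same holds with $t$ and $t'$ exchanged. If $\Delta$ met the cap of a curve in $O_{t'}$, one of the two caps would contain the boundary of the other, which we have just excluded.

Caps have foliated product neighborhoods. Hence $\bigcup_t\widehat O_t$ is open in $X_1$, and the parameter $t$ is a submersion on it which defines $\F_1$.

\medskip\noindent\emph{Step 2: an embedded copy of $W$.}
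Let $\ell_t=D_t\cap\{v=0\}$. The preimages of two short end segments of $\ell_t$ are disjoint rays in $\widehat O_t$, properly embedded by (\ref{eq:cap}). They can be joined to form an embedded line in the open disc $\widehat O_t$, and this line is unique up to a compactly supported isotopy fixing the rays. Both the lines and the isotopies persist for nearby values of $t$. Patching over a subdivision of the parameter interval, we get a smooth family of such lines. If $T$ is an interval, we choose them equal to $\phi^{-1}(\ell_t)$ for $t$ near $\partial T'$.

The local degree of $\phi$ is the same at both ends of a line, so this family can be thickened compatibly with $\phi^{-1}$. We obtain a thin open box $N\supset W$ and an embedding $\psi:N\to U_1$, taking plaques into leaves, such that $N\setminus\inte C\subset G$ and
\[
\psi=\phi^{-1}\ \text{near } N\setminus\inte C,\qquad \psi(N\cap D_t)\subset\widehat O_t .
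\]
Injectivity of $\psi$ follows from Step 1 and (\ref{eq:cap}). Set
\[
W'=\psi(W),\qquad P=\phi^{-1}\big(G\setminus(A\cup C\cup W)\big)=\phi^{-1}(G\setminus C)\setminus(A_1\cup W').
\]
By (\ref{eq:cap}), the open set $P$ misses all the $\widehat O_t$.

\medskip\noindent\emph{Step 3.}
\textbf{Claim.} If $\gamma$ is a leafwise path in $X_1\setminus W'$ with endpoints in $P$, then $\phi\circ\gamma$ is homotopic with fixed endpoints, in its leaf of $X_2$, to a path missing $W$.

Work in the leaf $L_1$ containing $\gamma$. The discs $D_t$ lying in $L_2$ form a locally finite family there. Perturb $\phi|_{L_1}$ inside the sets $\phi^{-1}(D_t)$, away from the rays and with values in $D_t$, to a map $f$ transverse to each $\ell_t\subset W\cap L_2$. Then $f^{-1}(\ell_t)$ consists of finitely many circles and one line $b_t\subset O_t$, which contains the two rays.

The path $\gamma$ misses the lines $\psi(\ell_t)$ and meets only finitely many $b_t$. For each of these, apply to $\gamma$ a compactly supported isotopy of $\widehat O_t$ carrying $\psi(\ell_t)$ to $b_t$. Since the $\widehat O_t$ are disjoint, the new path misses all the $b_t$. It still misses $\phi^{-1}(W\setminus\inte C)$, and its endpoints have not moved.

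So the path now meets $f^{-1}(W)$ only in finitely many circles. By (\ref{eq:cap}), their caps do not contain its endpoints. Push it out of the maximal ones among these caps, replacing the parts inside by arcs running just outside the boundary circles. The resulting path misses $f^{-1}(W)$. All these deformations take place in $X_1$, and $f$ is homotopic to $\phi$ as a map into $X_2$, relative to $P$. This proves the claim.

\medskip\noindent\emph{Step 4: the new map.}
For $x\in X_1$ let $E_x$ be the set of homotopy classes, with fixed endpoints, of leafwise paths in $X_2$ starting at $\phi(x)$. These sets form a possibly non-Hausdorff manifold $E$, the pull-back of the monodromy groupoid of $X_2$. The projection $E\to X_1$ is a submersion whose fibers are planes. It has a unit section, given by the constant paths. Let $\ev:E\to X_2$ be the endpoint map. The set $\ev^{-1}(W)\cap E_x$ is a locally finite disjoint union of properly embedded lines, so the components of its complement in $E_x$ are contractible.

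For $y\in N\cap C$, let $\lambda_y$ be the segment parallel to the $u$-axis from $y$ to a point just beyond the face $u=\delta$ of $C$. If $y\notin W$, then $\lambda_y$ misses $A\cup W$, and $\psi(\lambda_y)$ is a path in $X_1\setminus W'$ ending in $P$.

Every $x\in X_1\setminus W'$ is joined to $P$ by a leafwise path $\gamma$ in $X_1\setminus W'$. Indeed, the leaf of $X_1\setminus W'$ through $x$ accumulates on $A_1\cup W'$, and its points near this set either lie in $P$ or are of the form $\psi(y)$ with $y\in N\cap C$. Let $E'_x$ be the component of $E_x\setminus\ev^{-1}(W)$ containing $[\phi\circ\gamma]$. By the claim it does not depend on $\gamma$. Since paths persist in nearby leaves, $E'=\bigcup_x E'_x$ is open in $E$. Thus $E'\to X_1\setminus W'$ is a submersion with contractible fibers.

Define a section $g$ of $E$ on the part of $X_1$ near $A_1\cup W'$ as follows. On $X_1\cap\phi^{-1}(G\setminus C)$ it is the unit section. For $y\in N\cap C$,
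\[
g(\psi(y))=\big[(\phi\circ\psi\circ\lambda_y)\cdot\lambda_y^{-1}\big],
\]
where the path on the left is traversed first. This formula gives the unit near $N\cap\partial C$. Near the faces $u=\delta$ and $t\in\partial T'$ this holds because $\psi=\phi^{-1}$ along $\lambda_y$. Near $u=1-\delta$ it holds because the part of $\psi(\lambda_y)$ in $\widehat O_t$ can be deformed there into $O_t$, which $\phi$ maps into the disc $D_t$. So $g$ is smooth. By construction $\ev\circ g=\psi^{-1}$ on $\psi(N)\cap X_1$, and $g$ takes values in $E'$ away from $W'$.

By Lemma \ref{lem:sec}, after shrinking the neighborhood of $A_1\cup W'$, we can extend $g$ over $X_1\setminus W'$ as a section of $E'$. The map $\phi'=\ev\circ g$, extended by $\phi$ on $A_1$, satisfies $\phi'^{-1}(W)=W'$ and agrees with $\psi^{-1}$ near $W'$. So all points of $W$ are good for $\phi'$. By Lemma \ref{lem:sec} again, $g$ is homotopic in $E$ to the unit section, relative to a neighborhood of $A_1$. Composing with $\ev$ gives a leafwise homotopy from $\phi$ to $\phi'$ relative to $A$.
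\end{proof}

\begin{proposition}\label{prop:anchored}
Let $\phi$ be admissible, and suppose that every leaf meets $G$. Then $\phi$ is leafwise homotopic to a diffeomorphism, relative to any given closed set $A_0\subset G$.
\end{proposition}

\begin{proof}
Let $V$ be a relatively compact open set containing $U_2\setminus G$. Any point can be joined to $G$ by an embedded leafwise arc. Thickening such arcs, we cover $\overline V$ by finitely many foliated boxes $Q=[0,1]^3$, each with its edge $\{(0,0)\}\times[0,1]$ in $G$. Let $A$ be the union of $A_0$, $U_2\setminus V$ and these edges. We add the boxes to $A$ one at a time.

Subdivide $Q$ by a cubical grid so fine that each cube meeting $A$ lies in $G$, and add these cubes to $A$. Now $A\cap Q$ is a subcomplex containing the chosen edge. In each horizontal level of the grid, add all vertices to $A$ by moves of type (a), then the remaining edges by moves of type (b), and then the squares by moves of type (c). Here $T$ is a point. Then do the same in each slab between two consecutive levels, with $T$ the corresponding interval. Each move is possible by Lemma \ref{lem:ac} or Proposition \ref{prop:wall}. After finitely many moves all points of $U_2$ are good.
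\end{proof}

\subsection{Producing good points on every leaf}

For a single leaf, the next lemma is a case of the classical relation between algebraic and geometric degree (cf.\ \cite{Ep2}).

\begin{lemma}\label{lem:point}
Let $\phi$ be admissible, $A\subset G$ closed, and $L_2$ a leaf missing $G$. Then $\phi$ is leafwise homotopic, relative to $A$, to a map with a good point in $L_2$.
\end{lemma}

\begin{proof}
We first find a compactly supported homotopy $f_s$ of $f=\phi|_{L_1}$ such that some $y\in L_2$ has a single regular preimage under $f_1$. If $L_2$ is closed, use (S3). If $L_2$ is a plane, so is $L_1$, and $f$ has winding number $\pm1$ near infinity. Then $f$ agrees outside a compact set with a map that is linear and invertible near the origin and has no other zero, and we take the linear homotopy.

In the remaining case $\pi_1(L_2)$ is free and nontrivial. Make $f$ transverse to an essential simple closed curve $c$, so that $f^{-1}(c)$ is a finite union of circles. An inessential circle bounds a disc. Since $c$ is essential and $\pi_2(L_2)=0$, we can deform $f$ on this disc into $c$ and push it off $c$, which reduces the number of circles. By (S1), each essential circle maps to $c$ with degree $\pm1$, and any two of them bound an annulus.

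Take such an annulus containing no other circles, and lift its image to the covering of $L_2$ with group $\pi_1(c)$. This covering retracts by deformation onto a closed lift of $c$. There is no other closed lift, because a maximal cyclic subgroup of a free group meets its other conjugates trivially. So we can deform the annulus into $c$ relative to its boundary and push it off, removing two circles. As $f$ has nonzero degree, we end with exactly one circle. We make $f$ a diffeomorphism near it and take $y\in c$.

Let $K\subset L_1$ be a compact subsurface whose interior contains $f^{-1}(y)$ and the support of $f_s$. The graphs of $f_s|_K$ form an isotopy in $U_1\times U_2$. Extend its velocity to a compactly supported time-dependent vector field tangent to the leaves of the second factor. Flowing the graph of $\phi$ gives a leafwise homotopy $\phi_s$ with $\phi_s|_K=f_s|_K$.

The set $K'$ of points whose tracks pass through $y$ is compact in $L_1$ and misses $\partial K$. Hence $K'\setminus K$ is compact. Cut off $\phi_s$ by a function equal to $1$ on $K$, with support so close to $K$ that it misses $K'\setminus K$ and its tracks miss $A$. The latter is possible because $L_2\cap A=\emptyset$. The point $y$ is good for the resulting map.
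\end{proof}

\begin{proposition}\label{prop:anchors}
Every admissible map is leafwise homotopic to one with a good point on each leaf.
\end{proposition}

\begin{proof}
Fix a closed set $A\subset G(\phi)$ with relatively compact complement, and let $Y$ be the union of the leaves missing $\inte A$. It is compact and saturated. Let $R\subset U_2$ be the union of the compact leaves with trivial holonomy. By Reeb's local stability theorem, $R$ is open and fibers over a $1$-manifold. Let $Y_0$ be the closure of the union of those minimal sets in $Y$ which are not contained in $R$.

\medskip\noindent\emph{Step 1.} Every point of $U_2$ is interior to arbitrarily short compact transverse arcs $I$ such that
\begin{equation}\label{eq:arc}
\text{each leaf of $Y_0$ which meets $I$ also meets $\inte I$.}
\end{equation}
To choose an endpoint, let $I_+$ be a short open transversal on one side of the given point. If $I_+\not\subset Y_0$, take a point outside $Y_0$. If some leaf meets $I_+$ twice, take the farther of the two points.

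One of these cases must occur. Otherwise $I_+$ meets a minimal set which is not contained in $R$. All leaves of this set are dense in it and meet $I_+$ at most once, so it meets $I_+$ in a single point and is a compact leaf. Its holonomy is trivial, again because no leaf meets $I_+$ twice. So it lies in $R$, a contradiction.

\medskip\noindent\emph{Step 2: the leaves of $Y_0$.} By Lemma \ref{lem:point}, Step 1 and compactness, there are maps $\phi_1,\dots,\phi_m$, leafwise homotopic to $\phi$ relative to $A$, and arcs $I_k\subset G(\phi_k)$ satisfying (\ref{eq:arc}), such that every leaf of $Y_0$ meets some $I_k$. Let $Y_k$ be the union of the leaves of $Y_{k-1}$ that miss $I_k$. It is compact by (\ref{eq:arc}), and $Y_m=\emptyset$. Put $H_k=I_k\cap Y_{k-1}$.

Suppose that we have a map, leafwise homotopic to $\phi$ relative to $A$, for which $H_1,\dots,H_{k-1}$ consist of good points. Take a leafwise homotopy relative to $A$ from it to $\phi_k$. The tracks starting in $\phi^{-1}(Y_{k-1})$ stay in $Y_{k-1}$, which is disjoint from the compact sets $H_1,\dots,H_{k-1}$. So we can cut off the homotopy by a function equal to $1$ on $\phi^{-1}(Y_{k-1})$, with support so small that its tracks miss these sets. For the new map, $H_1,\dots,H_k$ consist of good points. After $m$ steps, every leaf of $Y_0$ has a good point, and so does every leaf outside $Y$.

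\medskip\noindent\emph{Step 3: the remaining leaves.} The leaves without good points now form a compact saturated set $Y'\subset Y\setminus Y_0$. The closure of any of them contains a minimal set, which must lie in $R$. As $R$ is open and saturated, $Y'\subset R$.

If a component of $R$ fibering over a circle is contained in $Y'$, it is a component of $U_2$, and we create a good point in it by Lemma \ref{lem:point}. Then $Y'$ lies in the interiors of finitely many disjoint foliated products $L\times[a,b]$, whose boundary leaves have good points. Over such a product, our map is a path of homotopy equivalences $f_t:L'\to L$ of closed surfaces.

Let $y$ be a good point of $f_a$. Apply Proposition \ref{prop:anchored} to $f_a\times\id:L'\times S^1\to L\times S^1$, relative to $\{y\}\times S^1$, and restrict to one leaf. This joins $f_a$ to a diffeomorphism through maps with a good point. The same applies to $f_b$. By (S3), a path of homotopy equivalences joining two diffeomorphisms can be deformed, with fixed ends, to a path of diffeomorphisms. Hence $f_t$ can be deformed, relative to a neighborhood of $\{a,b\}$, to a path of maps each of which has a good point. This deformation is a leafwise homotopy and does not affect the other leaves.
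\end{proof}

Theorem \ref{thm:fol} follows from Propositions \ref{prop:anchors} and \ref{prop:anchored}.

\section{Gauge equivalence of Morita equivalent Poisson structures}\label{sec:morita}

\subsection{Closed manifolds of dimension at most three}

Let $S$ be a Morita equivalence bimodule between closed connected Poisson $3$-manifolds $M_1$ and $M_2$. Write $Z_i$ for the zero set of $\pi_i$. The symplectic leaves in $U_i=M_i\setminus Z_i$ form a foliation by oriented surfaces. By (M1) and (M2), zeros correspond to zeros and spherical leaves to spherical leaves.

\begin{lemma}\label{lem:admissible}
There is a section $\sigma$ of $J_1$ such that $\phi=J_2\circ\sigma$ is a diffeomorphism over a neighborhood of $Z_2$ and restricts to an admissible map $U_1\to U_2$.
\end{lemma}

\begin{proof}
Consider any section $\sigma$ defined on $M_1$, or on a compact domain which contains $Z_1$ and is bounded by spherical leaves. By (M1) and (M2), the map $\phi=J_2\circ\sigma$ sends each leaf to the corresponding leaf and induces an isomorphism of their fundamental groups. On the regular part it is proper, transverse to $\F_2$, and pulls $\F_2$ back to $\F_1$.

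If $z\in Z_1$, then $\ker TJ_1=\ker TJ_2$ at $\sigma(z)$, so $T_z\phi$ is invertible. Also, $z$ is the only preimage of $\phi(z)$. By compactness, $\phi$ is a diffeomorphism over a neighborhood of $Z_2$. By (\ref{eq:forms}),
\[
\phi^*\omega_{L_2}=\big(1-\langle\sigma^*\Omega,\pi_1\rangle\big)\,\omega_{L_1},
\]
where the pairing is normalized by $\langle\omega_{L_1},\pi_1\rangle=1$. The factor equals $1$ on $Z_1$, so $\phi$ has degree $+1$ on all $2$-dimensional leaves passing near $Z_1$. It remains to find a global section with degree $\pm1$ on every $2$-dimensional leaf.

We use (M2) to describe the $J_1$-fibers. Over a zero, the fiber is a simply connected Lie group, hence $2$-connected. Over a nonspherical $2$-dimensional leaf it is a simply connected principal $\R$- or $S^1$-bundle over a plane, hence contractible. Over a spherical leaf it is $S^3$ or $S^2\times\R$, according to whether the isotropy group is $S^1$ or $\R$.

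The spherical leaves form an open set fibering over a $1$-manifold. By \cite{CF}, the isotropy group of such a leaf is the quotient of its conormal line by the subgroup generated by the differential of the symplectic area, and integrability forces these subgroups to be locally uniformly discrete. So on each component of this open set, the differential of the area vanishes either everywhere or nowhere. Let $\mathcal R\subset M_1$ be the union of the components on which it vanishes. If such a component fibers over $\Lambda$, then $(J_1,J_2)$ makes the part of $S$ over it into an affine line bundle over $S^2\times S^2\times\Lambda$. (Oriented $S^2$-bundles over a $1$-manifold are trivial by \cite{Sm}.) Outside $\mathcal R$, all $J_1$-fibers are $2$-connected.

We also use Reeb's global stability theorem \cite{CC}: if a compact connected $3$-manifold is foliated by orientable surfaces, tangent to the boundary, and one leaf is a sphere, then all leaves are spheres.

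\medskip\noindent\emph{Case 1: $Z_1=\emptyset$ and some leaf is a sphere.} Then $M_1$ fibers over a circle. The area has a critical point, so $\mathcal R=M_1$. Any fiberwise diffeomorphism $M_1\to M_2$ over this circle lifts to a section of the affine line bundle.

\medskip\noindent\emph{Case 2: $Z_1=\emptyset$ and no leaf is a sphere.} All fibers of $J_1$ and $J_2$ are contractible, so by Lemma \ref{lem:sec} these maps have sections $\sigma$ and $\sigma'$. Put $\phi'=J_1\circ\sigma'$. The maps $\sigma$ and $\sigma'\circ\phi$ are two lifts of $\phi$ through $J_2$, and are homotopic as such by Lemma \ref{lem:sec}. Applying $J_1$ gives a leafwise homotopy from $\id$ to $\phi'\circ\phi$ on the compact manifold $M_1$. Hence $\phi$ has degree $\pm1$ on each leaf.

\medskip\noindent\emph{Case 3: $Z_1\neq\emptyset$.} Each component of $\mathcal R$ is now of the form $S^2\times\R$. Over it, $S\times\R$ is a trivial bundle with fiber $S^2\times\R^2\cong(\R^3\setminus\{0\})\times\R$. Glue in the trivial bundle with fiber $\R^3\times\R$ along this open subset. We get a possibly non-Hausdorff manifold which submerses onto $M_1$ with $2$-connected fibers, and contains $S\times\R$ as an open subset. By Lemma \ref{lem:sec} it has a section. This section lies in $S\times\R$ near $M_1\setminus\mathcal R$.

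We thus have a section $\sigma$ of $J_1$ near $M_1\setminus K$, where $K$ is a finite union of sets $S^2\times(a,b)$ lying in distinct components of $\mathcal R$. Every component of $U_1\setminus K$ accumulates on $Z_1$. Otherwise it would be compact and have a boundary sphere. By Reeb's theorem it would consist of spheres, and so would be one of the noncompact sets $S^2\times(-\infty,a]$ or $S^2\times[b,\infty)$, which is absurd.

Since the degree is locally constant, $\phi$ has degree $+1$ on all leaves of $U_1\setminus K$. By Hopf's theorem, $\phi$ extends over each $S^2\times[a,b]$ as a family of maps of degree $+1$. This extension lifts to the affine line bundle, and gives the desired global section.
\end{proof}

We are ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $(M_1,\pi_1)$ and $(M_2,\pi_2)$ be closed connected integrable Poisson manifolds of the same dimension $n\le3$. Then
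\begin{itemize}
\item[(i)] every Morita equivalence bimodule between them has a bisection;
\item[(ii)] they are Morita equivalent if and only if they are gauge equivalent up to diffeomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n=3$, and take $\sigma$ and $\phi$ as in Lemma \ref{lem:admissible}. By Theorem \ref{thm:fol} there is a leafwise homotopy $\phi_s$, compactly supported in $U_1$, from $\phi$ to a diffeomorphism $\phi_1:M_1\to M_2$. Choose a right inverse of $\pi_2:T^*U_2\to T\F_2$ and apply it to $\partial_s\phi_s(x)$. This turns each track into a cotangent path, which is zero for $x$ near $Z_1$. These paths define arrows $g(x)\in\Sigma(M_2)$, depending smoothly on $x$ and joining $\phi(x)$ to $\phi_1(x)$. Acting on $\sigma(x)$ by $g(x)$, we obtain a section $\sigma_1$ of $J_1$ with $J_2\circ\sigma_1=\phi_1$. This is a bisection.

For $n<3$, let $\mathbb T$ be the torus of dimension $3-n$ with the zero Poisson structure. Then $S\times T^*\mathbb T$ is a bimodule between $M_1\times\mathbb T$ and $M_2\times\mathbb T$, so it has a bisection. The associated diffeomorphism preserves the projection to $\mathbb T$. Restricting to one point of $\mathbb T$ and projecting to $S$ gives a bisection of $S$. This proves (i).

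Part (ii) follows from (i), Lemma \ref{lem:bis} and \cite[Thm.~5.1]{BR}.
\end{proof}

\subsection{Higher dimensions and open manifolds}

Our counterexamples come from a surgery inside an open leaf.

\begin{lemma}\label{lem:surgery}
Let $L$ be an open leaf of an integrable Poisson manifold $M$. Let $N\subset L$ be a connected submanifold of codimension zero, closed as a subset of $M$, with compact connected boundary. Let $N'$ be a connected symplectic manifold with the same boundary collar as $N$. Suppose that there is an isomorphism $\pi_1(N')\cong\pi_1(N)$ compatible with the maps from $\pi_1(\partial N)$. Then $M'=(M\setminus\inte N)\cup N'$ is Morita equivalent to $M$.
\end{lemma}

\begin{proof}
Over $L$, the groupoid $\Sigma(M)$ is $(\widetilde L\times\widetilde L)/\pi_1(L)$ with the form $\omega\oplus(-\omega)$. The part of it lying over $N$ under the second projection is the flat bundle with fiber $\widetilde L$ and holonomy $\pi_1(N)\to\pi_1(L)$. Replace this part by the flat bundle over $N'$ with the same fiber and the same holonomy. We obtain a symplectic manifold $S$ with maps to $M$ and $M'$.

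Let $L'$ be the new leaf. By van Kampen's theorem $\pi_1(L')\cong\pi_1(L)$, and the part of $S$ over $L$ is $(\widetilde L\times\widetilde{L'})/\pi_1(L)$. There the fibers of the two maps are symplectically orthogonal universal coverings of the leaves, so hamiltonian flows lift to them for all time. Near the remaining fibers, $S$ coincides with $\Sigma(M)$. Hence $S$ is a Morita equivalence bimodule.
\end{proof}

Let $X$ be the $2$-sphere with a Poisson structure vanishing linearly on two disjoint circles. Its open leaves are an annulus and two discs $D_1,D_2$. The discs induce the same orientation on the sphere. Every Poisson surface is integrable, with Hausdorff groupoid (see \cite{MT}), so the bimodules below are Hausdorff.

\begin{example}\label{ex:closed}
Take the product of $X$ with a symplectic $2$-sphere, and perform two small symplectic blow-ups in its open leaves (cf.\ \cite{Ca}). A ball and its blow-up are both simply connected, so by Lemma \ref{lem:surgery} the Morita class does not change. We may blow up $D_1\times S^2$ twice, or each of $D_1\times S^2$ and $D_2\times S^2$ once. This gives two Morita equivalent structures on $(S^2\times S^2)\,\#\,2\overline{\mathbb{CP}}{}^2$.

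Their open leaves have Euler characteristics $4,0,2$ and $3,0,3$, respectively. So they are not gauge equivalent up to diffeomorphism, and by Lemma \ref{lem:bis} no bimodule between them has a bisection. Products with tori carrying the zero structure give such examples on closed manifolds of every dimension $n\geq4$.
\end{example}

\begin{example}\label{ex:open}
Let $N$ be a closed disc with three punctures, and let $N'$ be a surface of genus one with one boundary circle and one puncture. Both fundamental groups are free of rank three, and in both the boundary class belongs to a free basis. So Lemma \ref{lem:surgery} applies, for any area form on $N'$ with the right collar.

Puncture $X$ so that each of $D_1,D_2$ contains two copies of $N$. Replace by $N'$ either both copies in $D_1$, or one copy in each disc. We get two Morita equivalent structures on the surface of genus two with eight punctures. Their open leaves have genera $2,0,0$ and $1,0,1$, so they are not gauge equivalent up to diffeomorphism. The product with a circle gives an example in dimension $3$.
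\end{example}

Together with Theorem \ref{thm:main}, these examples prove the theorem stated in the introduction.

\section{Poisson surfaces and Picard groups}\label{sec:appl}

On a surface, a Poisson structure $\pi_i$ with zero set $Z_i$ is the inverse of an area form $\omega_i$ on the complement of $Z_i$. Theorem \ref{thm:main} says that the singular part of this form is a complete Morita invariant. It takes the place of the labeled trees and graphs of \cite{BR,BW}.

\begin{corollary}
Two arbitrary Poisson structures on closed connected surfaces $M_1$ and $M_2$ are Morita equivalent if and only if there is a diffeomorphism $\phi:M_1\to M_2$ with $\phi(Z_1)=Z_2$ such that $\phi^*\omega_2-\omega_1$ extends to a smooth $2$-form on $M_1$.
\end{corollary}

\begin{proof}
Poisson surfaces are integrable, and all $2$-forms on them are closed. An extension of $\phi^*\omega_2-\omega_1$ is the same as a form $B$ with $\phi^*\pi_2=\tau_B(\pi_1)$.
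\end{proof}

When there is no cohomology in degree two, the gauge transformation can often be dispensed with.

\begin{corollary}
In the situation of Theorem \ref{thm:main}, suppose that $H^2(M_1,\R)=0$ and that $\pi_1$ has a zero. Then $M_1$ and $M_2$ are Morita equivalent if and only if they are Poisson diffeomorphic. In particular, this holds for all Poisson structures on closed connected nonorientable surfaces.
\end{corollary}

\begin{proof}
Let $\phi^*\pi_2=\tau_B(\pi_1)$, with $B=d\alpha$. Since $\pi_1$ has rank at most two, $\tau_B(\pi_1)=\pi_1/(1+\langle B,\pi_1\rangle)$. The denominator vanishes nowhere and equals $1$ on $Z_1$, so it is positive. Hence $\tau_{sB}(\pi_1)$ is Poisson for all $s\in[0,1]$. By Moser's argument, the flow of the time-dependent vector field $\tau_{sB}(\pi_1)(\alpha)$, taken with the appropriate sign, carries $\pi_1$ to $\tau_B(\pi_1)$. On a closed nonorientable surface $H^2(M_1,\R)=0$ and every bivector field has a zero.
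\end{proof}

Finally, let $\mathcal G_\pi(M)$ be the group of pairs $(\phi,B)$, with $\phi$ a diffeomorphism and $B$ a closed $2$-form, such that $\phi_*\tau_B(\pi)=\pi$. For $\Sigma(M)$ Hausdorff, Bursztyn and Fernandes \cite[Thm.~1.1]{BF} construct an exact sequence
\[
\mathrm{Bis}(\Sigma(M))\longrightarrow\mathcal G_\pi(M)\longrightarrow\mathrm{Pic}(M),
\]
where $\mathrm{Bis}$ denotes the group of bisections. They show that the image of the second map consists of the bimodules which have a bisection. Theorem \ref{thm:main}(i) therefore gives the whole Picard group.

\begin{corollary}
Let $M$ be a closed connected Poisson surface, or a closed connected integrable Poisson $3$-manifold with Hausdorff $\Sigma(M)$. Then $\mathrm{Pic}(M)$ is the quotient of $\mathcal G_\pi(M)$ by the image of $\mathrm{Bis}(\Sigma(M))$.
\end{corollary}

\begin{footnotesize}
\begin{thebibliography}{99}
\bibitem{AC} O. Attie, S. Cappell, \emph{Surgery on foliations}, arXiv:2207.07950.
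\bibitem{BF} H. Bursztyn, R. L. Fernandes, \emph{Picard groups of Poisson manifolds}, J. Differential Geom. 109 (2018); arXiv:1509.03780.
\bibitem{BR} H. Bursztyn, O. Radko, \emph{Gauge equivalence of Dirac structures and symplectic groupoids}, Ann. Inst. Fourier 53 (2003), 309--337.
\bibitem{BW} H. Bursztyn, A. Weinstein, \emph{Picard groups in Poisson geometry}, Moscow Math. J. 4 (2004); arXiv:math/0304048.
\bibitem{CC} A. Candel, L. Conlon, \emph{Foliations I}, Amer. Math. Soc., 2000.
\bibitem{Ca} G. R. Cavalcanti, \emph{Examples and counter-examples of log-symplectic manifolds}, arXiv:1303.6420.
\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. 66 (2004), 71--137.
\bibitem{Ep} D. B. A. Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.
\bibitem{Ep2} D. B. A. Epstein, \emph{The degree of a map}, Proc. London Math. Soc. 16 (1966), 369--383.
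\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem{GRW} S. Galatius, O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018); arXiv:1403.2334.
\bibitem{Ha} A. Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976), 343--347.
\bibitem{MT} D. Mart\'inez Torres, \emph{The diffeomorphism type of canonical integrations of Poisson tensors on surfaces}, arXiv:1408.4689.
\bibitem{RS} O. Radko, D. Shlyakhtenko, \emph{Picard groups of topologically stable Poisson structures}, Pacific J. Math. 224 (2006); arXiv:math/0408070.
\bibitem{SW} P. \v{S}evera, A. Weinstein, \emph{Poisson geometry with a $3$-form background}, Progr. Theoret. Phys. Suppl. 144 (2001), 145--154.
\bibitem{Sm} S. Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. 10 (1959), 621--626.
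\bibitem{Vi} J. Villatoro, \emph{Picard groups of $b$-symplectic manifolds}, arXiv:1609.05406.
\bibitem{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.
\bibitem{We} M. Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.
\bibitem{Xu} P. Xu, \emph{Morita equivalence of Poisson manifolds}, Comm. Math. Phys. 142 (1991), 493--509.
\end{thebibliography}
\end{footnotesize}

\end{document}
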